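# Minimax Estimation of the Censored Quantile Regression Process in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censored quantile regression (CQR) is commonly fitted by solving martingale-based estimating equations one quantile level at a time. For $s$-sparse models with $p$ covariates, He, Pan, Tan and Zhou (2022) proved the uniform rate $\sqrt{s\log(p)/n}$ for a smoothed, $\ell_1$-penalized version of this procedure, provided that $n\gtrsim s^3\log p$ and the bandwidth is not too small. We show that the same procedure attains the minimax rate $\sqrt{s\log(ep/s)/n}$ under the necessary condition $n\gtrsim s\log(ep/s)$, with or without smoothing. Both bounds contain a constant that is exponential in a ratio of conditional densities. We prove that the sequential estimator can indeed suffer an exponential loss. We then construct a non-sequential estimator that attains the minimax rate with a constant linear in that ratio.

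## 1. Introduction

In survival studies, the response is often known only to exceed a censoring time, and a covariate may act differently on short and on long survivors. Censored quantile regression accommodates both features. When censoring is independent of the response given the covariates, the standard methods are those of Portnoy [14] and Peng and Huang [13]. Each moves upward through a grid of quantile levels, and each fit uses all the earlier ones. The main theoretical difficulty is that errors are passed along the grid.

In high dimensions, Zheng, Peng and He [19] obtained the rate $e^{O(s)}\sqrt{s\log(p)/n}$ for an $\ell_1$-penalized Peng–Huang estimator. He, Pan, Tan and Zhou [9, Theorem 4.1] smoothed the equations with a bandwidth $h$ and removed the factor $e^{O(s)}$. They require
$$s\sqrt{\log(p)/n}\lesssim h\lesssim\{s\log(p)/n\}^{1/4},$$
which is possible only if $n\gtrsim s^3\log p$. To our knowledge, theirs is the strongest result so far. Fei et al. [7] study inference for selected models of size $O(n^{a})$ with $a<1/3$. Huang et al. [10] obtain the rate $\sqrt{p\log(n)/n}$ for a smoothed one-step estimator with $p<n$. For uncensored quantile regression and other Lipschitz losses, sharp sparse rates are well understood [1, 3].

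The bound in [9] also contains a factor $e^{O(R\Lambda)}$. Here $R$ is the ratio of an upper to a lower bound on certain conditional densities, and $\Lambda$ measures the length of the quantile range. It is natural to ask whether the minimax rate can be reached at the minimal sample size, and whether this factor is needed.

In this paper, we answer both questions.

1. The sequential estimator is minimax rate optimal once $n\gtrsim s\log(ep/s)$, with no lower bound on the bandwidth (Theorem 3.1). Without a penalty, and for well-behaved designs, it has the rate $\sqrt{p/n}$ once $n\gtrsim p$.
2. For this estimator, the exponential factor cannot be removed (Theorem 4.1).
3. A different estimator attains the minimax rate with a factor linear in $R$, under weaker assumptions on the covariates (Theorem 4.2). We do not know an efficient algorithm for computing it.

| Result | Sample size | Bandwidth | Rate | Dependence on $R$ |
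|---|---|---|---|---|
| [9, Theorem 4.1] | $s^3\log p$ | $h\gtrsim s\sqrt{\log(p)/n}$ | $\sqrt{s\log(p)/n}$ | exponential |
| Corollary 3.2 | $s\log(ep/s)$ | $h=0$ allowed | $\sqrt{s\log(ep/s)/n}$ | exponential |
| Theorem 4.2 | $s\log(ep/s)$ | none | $\sqrt{s\log(ep/s)/n}$ | linear |

*Table 1. Uniform error bounds for the $s$-sparse CQR process.*

Section 2 introduces the model and the estimators. Section 3 gives the rate of the sequential estimator, and Section 4 studies the accumulation of error. All proofs are in Appendices A–C.

**Notation.** We write $P_n$ for the empirical mean and $P$ for the mean over a fresh observation. For $u\in\mathbb R^p$, $\|u\|_0$ is the number of nonzero entries, and $u_1^\#\ge\dots\ge u_p^\#$ are the ordered absolute entries. We put $\|u\|_\Sigma=(u^{\rm T}\Sigma u)^{1/2}$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $\operatorname{sgn}(a)=2\cdot\mathbf 1\{a\ge0\}-1$. In the appendices, $\lesssim$ hides only absolute constants. In informal comparisons, it may also hide model parameters other than $(n,p,s)$.

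## 2. Censored Quantile Regression

Let $z$ be a response and $x\in\mathbb R^p$ a covariate vector with $x_1\equiv1$. A censoring variable $C\in(-\infty,\infty]$ is independent of $z$ given $x$. We observe $n$ independent copies of $(y,\Delta,x)$, where $y=z\wedge C$ and $\Delta=\mathbf 1\{z\le C\}$. For fixed $0<\tau_L<\tau_U<1$, the model is
$$F^{-1}_{z|x}(\tau)=q_\tau(x):=x^{\rm T}\beta^*(\tau),\qquad \tau\in[\tau_L,\tau_U].$$
As in [9], we assume throughout that $\mathbb P\{y\le q_{\tau_L}(x),\,\Delta=0\}=0$.

### 2.1. Martingale-based estimating equations

Take a grid $\tau_L=\tau_0<\dots<\tau_m=\tau_U$, and set
$$T_k=\log\frac{1-\tau_L}{1-\tau_k},\qquad w_j=T_{j+1}-T_j,\qquad \bar w=\max_j w_j,\qquad \Lambda=T_m .$$
Write $\beta_k^*=\beta^*(\tau_k)$ and $q_k=q_{\tau_k}(x)$. For a sequence $b=(b_0,\dots,b_m)$ in $\mathbb R^p$, the discretized martingale residual is
$$M_k(b)=\Delta\mathbf 1\{y\le x^{\rm T}b_k\}-\tau_0-\sum_{j<k}w_j\mathbf 1\{y\ge x^{\rm T}b_j\}.$$
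At the true coefficients, its conditional mean vanishes up to a discretization error. The method of [13] solves $P_n\,xM_k(b)\approx0$ successively for $k=0,\dots,m$. Every estimator below is extended to $[\tau_L,\tau_U]$ as a right-continuous step function.

### 2.2. Sequential estimators

For a kernel $K$ and $h>0$, let $\bar K_h(u)=\int_{-\infty}^{u/h}K$, and let $\bar K_0(u)=\mathbf 1\{u\ge0\}$. Put $\phi_h(u)=\int_{-\infty}^u\bar K_h$. Up to an additive constant, the loss of [9] at step $k$ is
$$\hat L_k(\beta)=P_n\Big[\Delta\,\phi_h(x^{\rm T}\beta-y)-\Big\{\tau_0+\sum_{j<k}w_j\bar K_h(y-x^{\rm T}\hat\beta_j)\Big\}x^{\rm T}\beta\Big].$$
Given nonrandom weights $\omega_1\ge\dots\ge\omega_p\ge0$, define
$$\hat\beta_k\in\operatorname*{argmin}_{\beta\in\mathbb R^p}\big\{\hat L_k(\beta)+(1+T_k)\,\Omega(\beta)\big\},\qquad \Omega(\beta)=\sum_{j=1}^p\omega_j\beta_j^\#. \tag{2.1}$$
Equal weights give the $\ell_1$-penalized estimator of [9], with the penalty schedule recommended there. Decreasing weights give the Slope penalty [4], and $\Omega=0$ gives the unpenalized estimator. The choice $h=0$ gives the unsmoothed equations.

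### 2.3. A half-space estimator

Our second estimator uses half-spaces as instruments and fits all levels together. Given $1\le s\le p$, let $\check\beta=(\check\beta_0,\dots,\check\beta_m)$ minimize
$$\hat D(b)=\max_{0\le k\le m}\ \sup_{\|u\|_0\le2s}\big|P_n\operatorname{sgn}(x^{\rm T}u)\,M_k(b)\big| \tag{2.2}$$
over sequences of $s$-sparse vectors. The criterion takes finitely many values, so a minimizer exists.

Half-space instruments come from regression depth [16], and the construction is in the spirit of minimum-distance estimation [18]. Gao [8] obtained sparse minimax rates for depth estimators without censoring. Debruyne et al. [6] combined depth with Portnoy's sequential reweighting.

## 3. Theoretical Analysis

### 3.1. Regularity conditions

**Condition 3.1** (Kernel). $K$ is a symmetric probability density with $\kappa_1<\infty$, where $\kappa_\ell=\int|u|^\ell K(u)\,du$.

**Condition 3.2** (Conditional densities). Almost surely, the conditional distribution function of $z$ is continuous. The functions $F(u|x)=\mathbb P(y\le u|x)$ and $G(u|x)=\mathbb P(y\le u,\Delta=1|x)$ have densities $f_y$ and $g$ satisfying
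$$f_y(u|x)\le\overline f\ \text{ for all }u,\qquad g(u|x)\ge\underline g>0\ \text{ for }u\in[q_{\tau_L}(x)-\tfrac12,\ q_{\tau_U}(x)+\tfrac12].$$

**Condition 3.3** (Random design). $\Sigma=\mathbb E(xx^{\rm T})$ is positive definite, and $m_3:=\sup_{\|u\|_\Sigma=1}\mathbb E|x^{\rm T}u|^3<\infty$.

These conditions follow from those of [9, Theorem 4.1]. We write
$$R=\overline f/\underline g\ge1,\qquad \bar R=(\overline f\vee2)/\underline g,\qquad \underline\gamma=\lambda_{\min}(\Sigma)\le1,\qquad \zeta_p=\operatorname*{ess\,sup}\|\Sigma^{-1/2}x\|_2 .$$

Let $G_h(u|x)=\int G(u-hv|x)K(v)\,dv$, and define $F_h$ in the same way. The smoothing bias $b_h$ is the essential supremum, over $x$ and $\tau\in[\tau_L,\tau_U]$, of $|G_h-G|\vee|F_h-F|$ evaluated at $q_\tau(x)$. We always have $b_h\le\overline f\kappa_1h$. In [9] it is also assumed that
$$|f_y(q_\tau+u|x)-f_y(q_\tau|x)|\vee|g(q_\tau+u|x)-g(q_\tau|x)|\le l_1|u|\quad\text{for all }u,\tau. \tag{3.1}$$
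In that case, the symmetry of $K$ gives $b_h\le l_1\kappa_2h^2/2$.

### 3.2. Uniform rate of convergence

**Theorem 3.1** (Sequential estimator). *There are absolute constants $A\ge1$ and $c>0$ with the following property. Assume Conditions 3.1–3.3. Let $t\ge1$ and $r\in(0,1]$, and suppose that one of the following holds.*

*(a) Sparse case: $\|x\|_\infty\le1$ almost surely, $\|\beta^*(\tau)\|_0\le s$ for each $\tau$, and*
$$\omega_j\ge A\max\Big\{\sqrt{\frac{\log\{ep/(j\vee s)\}}n},\ \frac tn\Big\}\ \text{ for all }j,\qquad r^2\ge\max\Big\{\frac1{\underline\gamma}\sum_{j\le s}\omega_j^2,\ \frac{A^2t}n\Big\}.$$

*(b) Unpenalized case: $\Omega=0$ and $r\ge A\{\sqrt{(p+t)/n}+\zeta_p(t+\log n)/n\}$.*

*Suppose also that $0\le h\le1/(8\kappa_1)$, $b_h\vee\bar w\le r$, and*
$$m_3\bar R\,e^{50R\Lambda}\,r\log(e/r)\le c. \tag{3.2}$$
*Then, with probability at least $1-e^{-t}$, all minimizers in (2.1) exist, and any choice of them satisfies*
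$$\sup_{\tau\in[\tau_L,\tau_U]}\|\hat\beta(\tau)-\beta^*(\tau)\|_\Sigma\le42\,e^{25R\Lambda}\,\frac r{\underline g}.$$

Condition (3.2) only asks that $r$ be smaller than a constant depending on $(m_3,\overline f,\underline g,\Lambda)$. This leads to the following rates.

**Corollary 3.2** (Lasso and Slope). *Assume Conditions 3.1–3.3, $\|x\|_\infty\le1$ and $\sup_\tau\|\beta^*(\tau)\|_0\le s$. Use either*
$$\omega_j\equiv A\sqrt{\frac{\log(ep/s)}n}\qquad\text{or}\qquad\omega_j=A\max\Big\{\sqrt{\frac{\log(ep/j)}n},\ \frac{\log(ep)}n\Big\}.$$
*Put $r=A\sqrt{2s\log(ep/s)/(\underline\gamma n)}$, and let $h\le1/(8\kappa_1)$ and $b_h\vee\bar w\le r$. There is a constant $C_0=C_0(m_3,\overline f,\underline g,\Lambda)$ such that, if $n\ge C_0\,s\log(ep/s)/\underline\gamma$, then with probability at least $1-1/p$,*
$$\sup_{\tau\in[\tau_L,\tau_U]}\|\hat\beta(\tau)-\beta^*(\tau)\|_\Sigma\le60A\,\frac{e^{25R\Lambda}}{\underline g}\sqrt{\frac{s\log(ep/s)}{\underline\gamma\,n}}.$$
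*For $\omega_j\equiv A\sqrt{\log(ep)/n}$, the same statement holds with $\log(ep)$ in place of $\log(ep/s)$.*

The last sentence covers the tuning used in [9], and reduces its sample size requirement from $s^3\log p$ to $s\log p$. Under (3.1) and $\kappa_2<\infty$, every bandwidth from zero up to order $r^{1/2}$ is allowed. The Slope weights do not depend on $s$. The grid may be arbitrarily fine, and the support of $\beta^*(\tau)$ may change with $\tau$.

**Remark 3.1** (Optimality). Consider the uncensored model $z=x^{\rm T}\beta+\sigma\epsilon$, with $\epsilon\sim N(0,1)$, $\sigma\ge1$, and independent Rademacher covariates besides the intercept. It satisfies our conditions with $\underline\gamma=1$, bounded $R$ and $m_3$, and $\underline g\asymp1/\sigma$. The Kullback–Leibler divergence between two samples is $n\|\beta-\beta'\|_2^2/(2\sigma^2)$. For $s\ge2$ and every $n$, the standard Fano argument for sparse regression [15] therefore gives a minimax lower bound of order $\underline g^{-1}\sqrt{s\log(ep/s)/n}$. Thus neither the rate nor the sample size in Corollary 3.2 can be improved as a function of $(n,p,s)$.

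**Remark 3.2** (Increasing dimension). Suppose that $\zeta_p^2\asymp p$ and $m_3$ is bounded. For $t\le\sqrt n$, case (b) gives the rate $\sqrt{(p+t)/n}$ once $n\gtrsim p+t$. For such designs, [9, Theorem 3.1] requires at least $n\gtrsim p^{5/3}$. That theorem does not list a bound on $m_3$ among its assumptions, so we claim this improvement only for bounded $m_3$.

**Remark 3.3** (Why smoothing is unnecessary). Earlier fits enter $\hat L_k$ through $\bar K_h$, whose Lipschitz constant is of order $1/h$. We avoid this constant by bounding $\bar K_h$ with a difference quotient of its convex, 1-Lipschitz primitive $\phi_h$. Controlling subgradients in this way is classical in convex $M$-estimation [12]. Here the step of the quotient is the ratio of the error radii at the two quantile levels, which makes the resulting recursion linear.

## 4. Accumulation of Error Along the Quantile Grid

### 4.1. An exponential lower bound for sequential estimators

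Our next result shows that the factor $e^{O(R\Lambda)}$ reflects the actual behavior of (2.1).

**Theorem 4.1** (Exponential accumulation). *Fix $\tau_L,\tau_U$ and a kernel satisfying Condition 3.1 with $\kappa_2<\infty$. For every integer $L\ge\Lambda$, there is a model with $p=4L+2$ and $\|x\|_\infty\le1$ that satisfies Conditions 3.2, 3.3 and (3.1), and has the following two properties.*

*(i) Its parameters satisfy $\underline g=e^{-3}\{\tau_L\wedge(1-\tau_U)\}$, $\zeta_p^2\le6L+2$, and $R\Lambda\le C_1L$ for an absolute constant $C_1$. Moreover, $l_1$ and $1/\underline\gamma$ are $O(L^2)$, with constants depending only on $\tau_L,\tau_U$.*

*(ii) Let $0\le h=O(n^{-1/4})$ and $\bar w=O(n^{-1/2})$. Let either $\Omega=0$ or $An^{-1/2}\le\omega_p\le\omega_1=O(n^{-1/2})$. Then*
$$\liminf_{n\to\infty}\mathbb P\Big\{\|\hat\beta(\tau_U)-\beta^*(\tau_U)\|_\Sigma\ge\frac{\sqrt{\tau_L}\,(1-\tau_U)}{12\,\underline g}\cdot\frac{2^L}{\sqrt n}\Big\}\ge0.6 .$$

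Since $2^L\ge2^{R\Lambda/C_1}$, the exponent in Theorem 3.1 is sharp up to an absolute constant. In particular, no bound for (2.1) can be polynomial in all the model parameters. The design moments in the example grow polynomially in $L$, so it does not exclude a smaller exponent when the kurtosis is fixed.

### 4.2. A polynomial bound for the half-space estimator

The exponential loss is not inherent in the statistical problem.

**Theorem 4.2** (Half-space estimator). *Assume Condition 3.2 and $\sup_\tau\|\beta^*(\tau)\|_0\le s$, where $s=p$ is allowed. For $t\ge1$, put $r=\sqrt{\{s\log(ep/s)+t\}/n}$, and let $\bar w\le r\wedge\bar R^{-1}$. There is an absolute constant $C_2$ such that, with probability at least $1-e^{-t}$, every minimizer of (2.2) satisfies*
$$\sup_{\tau\in[\tau_L,\tau_U]}P\Big[\big|x^{\rm T}\{\check\beta(\tau)-\beta^*(\tau)\}\big|\wedge\tfrac12\Big]\le\epsilon_n:=C_2(1+\Lambda)(1+\bar R\Lambda)\,\frac r{\underline g}.$$
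*If Condition 3.3 also holds and $4m_3^2\epsilon_n<1$, then on the same event*
$$\sup_{\tau\in[\tau_L,\tau_U]}\|\check\beta(\tau)-\beta^*(\tau)\|_\Sigma\le m_3\epsilon_n .$$

The first bound places no restriction on the law of $x$. The second needs neither bounded covariates nor a lower bound on $\underline\gamma$, and its sample size requirement is polynomial in all parameters. In the model of Theorem 4.1, $\check\beta$ has error of order at most $L^2/\sqrt n$, whereas $\hat\beta$ has error of order at least $2^L/\sqrt n$.

**Remark 4.1** (Open questions). We do not know whether a polynomial-time estimator can match Theorem 4.2, or whether its linear dependence on $\bar R$ can be reduced. The distributional and bootstrap results of [9] are not addressed here.

## Appendix A. Proofs for Section 3

We use symmetrization and three standard inequalities. Below, $\varsigma_i$ are independent Rademacher signs.

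* **Talagrand's inequality** [5]. Let $Z=\sup_f|(P_n-P)f|$ over a separable class with $|f|\le b$ and $Pf^2\le\sigma^2$. With probability at least $1-e^{-u}$, $Z\lesssim\mathbb EZ+\sigma\sqrt{u/n}+bu/n$.
* **Contraction** [11, Theorem 4.12]. If the functions $\varphi_i$ are 1-Lipschitz and vanish at zero, then $\mathbb E\sup_a|\sum\varsigma_i\varphi_i(a_i)|\le2\,\mathbb E\sup_a|\sum\varsigma_ia_i|$ over any bounded set of vectors $a$.
* **Lévy's inequality** [11, Proposition 2.3]. Partial sums of independent symmetric vectors satisfy $\mathbb E\max_{k\le n}\|S_k\|\le2\,\mathbb E\|S_n\|$ in any norm.

We drop the conditioning argument $x$ from $F$, $G$, $F_h$ and $G_h$.

### A.1. Preliminary lemmas

**Lemma A.1.** *Under Condition 3.2, almost surely,*
$$|q_\tau-q_{\tau'}|\le\frac{|\tau-\tau'|}{\underline g},\qquad\Big|G(q_k)-\tau_0-\sum_{j<k}w_j\{1-F(q_j)\}\Big|\le\bar w .$$

*Proof.* For $\tau<\tau'$, we have $\tau'-\tau\ge G(q_{\tau'})-G(q_\tau)\ge\underline g(q_{\tau'}-q_\tau)$.

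There is no censoring below $q_0$, so $G(q_0)=\tau_0$. Conditional independence then gives
$$G(q_k)-\tau_0=\int_{\tau_0}^{\tau_k}\mathbb P(C\ge q_u|x)\,du=\int_{\tau_0}^{\tau_k}\{1-F(q_u)\}\frac{du}{1-u}.$$
The sum in the lemma is a left Riemann sum for this integral, and $1-F(q_u)$ is monotone with values in $[0,1]$. ∎

For the rest of this appendix, assume the hypotheses of Theorem 3.1. In both cases $r\ge A\sqrt{t/n}$. Define the norm
$$N(\delta)=\Omega(\delta)+r\|\delta\|_\Sigma,$$
let $N^*$ be its dual norm, and put $\Xi=n^{-1}\sum_i\varsigma_ix_i$. The treatment of the sorted norm in the next lemma follows [2].

**Lemma A.2.** *For all $\delta$, $\tau$ and $\tau'$:*

1. $\Omega(\beta^*(\tau)+\delta)-\Omega(\beta^*(\tau))\ge\Omega(\delta)-2r\|\delta\|_\Sigma$;
2. $N(\beta^*(\tau)-\beta^*(\tau'))\le3r|\tau-\tau'|/\underline g$;
3. $\mathbb EN^*(\Xi)\le4/A$;
4. $|x^{\rm T}\delta|\,(t+\log n)/n\le2N(\delta)/A$ *almost surely.*

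*Proof.* In case (b), the claims follow from Lemma A.1, $\mathbb E\|\Sigma^{-1/2}\Xi\|_2\le\sqrt{p/n}$ and $|x^{\rm T}\delta|\le\zeta_p\|\delta\|_\Sigma$. Consider case (a).

For claim 1, take a set $S$ of size $s$ that contains the support of $\beta^*=\beta^*(\tau)$. Assigning the first $s$ weights to $S$ gives
$$\Omega(\beta^*+\delta)\ge\Omega(\beta^*+\delta_S)+\sum_{j>s}\omega_j\delta_j^\#\ge\Omega(\beta^*)+\Omega(\delta)-2\sum_{j\le s}\omega_j\delta_j^\#.$$
The last sum is at most $r\|\delta\|_\Sigma$ by the Cauchy–Schwarz inequality.

For claim 2, a $2s$-sparse vector $d$ satisfies $\Omega(d)\le\sqrt2\,r\|d\|_\Sigma$. Now apply Lemma A.1.

For claim 3, each $\sqrt n\,\Xi_l$ is sub-Gaussian with variance proxy 1. Hence $W=p^{-1}\sum_le^{n\Xi_l^2/4}$ satisfies $W\ge1$ and $\mathbb EW\le\sqrt2$. Since $je^{n(\Xi_j^\#)^2/4}\le pW$, we obtain
$$\Xi_j^\#\le\Upsilon\nu_j,\qquad\text{where }\nu_j=\sqrt{\log(ep/j)/n},\quad\Upsilon=2\sqrt{1+\log W}.$$
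Jensen's inequality gives $\mathbb E\Upsilon\le2.4$. Also $\sum_{j\le s}\nu_j^2\le2s\nu_s^2$, because $s!\ge(s/e)^s$. Therefore
$$\Xi^{\rm T}\delta\le\Upsilon\sum_j\nu_j\delta_j^\#\le\Upsilon\{\sqrt{2s}\,\nu_s\|\delta\|_2+\Omega(\delta)/A\}\le\sqrt2\,\Upsilon N(\delta)/A .$$

Claim 4 follows from $|x^{\rm T}\delta|\le\|\delta\|_1\le\Omega(\delta)/\omega_p$ and $\omega_p\ge A(n^{-1/2}\vee t/n)$. ∎

Define
$$\rho_k=41\,e^{25RT_k}\,r/\underline g,\qquad\varrho_0=r^2/\underline g,\qquad\bar N=4\underline g\rho_m^2 .$$
Let $\varepsilon_\tau=y-q_\tau(x)$ and $\varphi_\tau(\delta)=\phi_h(x^{\rm T}\delta-\varepsilon_\tau)-\phi_h(-\varepsilon_\tau)$. Put $\phi_h'(u)=1-\bar K_h(-u)$. For every $h\ge0$, this is a nondecreasing subgradient of $\phi_h$ with values in $[0,1]$, and
$$\mathbb E\{\phi_h'(u-y)|x\}=F_h(u),\qquad\mathbb E\{\Delta\phi_h'(u-y)|x\}=G_h(u).$$
Both functions are $\overline f$-Lipschitz.

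**Lemma A.3.** *If $A$ is large enough and $c$ is small enough, the following holds with probability at least $1-e^{-t}$. For $\xi\in\{\Delta,1\}$, all $\tau\in[\tau_L,\tau_U]$ and all $\delta$ with $N(\delta)\le\bar N$,*
$$|(P_n-P)\,\xi\varphi_\tau(\delta)|\le\tfrac14\{N(\delta)+\varrho_0\},\qquad|(P_n-P)\,x^{\rm T}\delta|\le\tfrac14N(\delta).$$

*Proof.* Write $\varphi_\tau(\delta)=\phi_h'(-\varepsilon_\tau)\,x^{\rm T}\delta+B_\tau(x^{\rm T}\delta)$, where
$$B_\tau(a)=\int_0^a\{\phi_h'(v-\varepsilon_\tau)-\phi_h'(-\varepsilon_\tau)\}\,dv .$$

*Step 1: the linear part.* For each observation, $c_i(\tau)=\phi_h'(-\varepsilon_{\tau,i})\in[0,1]$ is nondecreasing in $\tau$. Write $c_i(\tau)=\int_0^1\mathbf 1\{c_i(\tau)>v\}\,dv$. For fixed $v$, the index sets $\{i:c_i(\tau)>v\}$ are nested in $\tau$. Lévy's inequality, applied conditionally on the data, gives
$$\mathbb E\sup_\tau N^*\Big(\frac1n\sum_i\varsigma_i\xi_ic_i(\tau)x_i\Big)\le2\,\mathbb EN^*(\Xi)\le8/A .$$
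On $\{N(\delta)\le1\}$, second moments are at most $r^{-2}\le n/(A^2t)$, and Lemma A.2(4) controls the envelope. Apply symmetrization and Talagrand's inequality with $u=t+\log6$, for both values of $\xi$ and also to the class $\{x^{\rm T}\delta\}$. By homogeneity, with probability at least $1-e^{-t}/2$,
$$|(P_n-P)\,\xi\phi_h'(-\varepsilon_\tau)x^{\rm T}\delta|\vee|(P_n-P)\,x^{\rm T}\delta|\lesssim N(\delta)/A\qquad\text{for all }\tau,\delta .$$

*Step 2: the remainder.* The function $B_\tau$ is 1-Lipschitz, $0\le B_\tau(a)\le|a|$, and $\mathbb E\{B_\tau(a)|x\}\le\overline fa^2/2$. Hence $PB_\tau(x^{\rm T}\delta)^2\le\overline fm_3\|\delta\|_\Sigma^3$.

Let $\mathcal T$ be an $r$-net of $[\tau_L,\tau_U]$ with at most $2/r$ points. Consider the radii $\varrho=2^\ell\varrho_0\le2(\bar N+3\varrho_0)$ with $\ell\ge0$. By (3.2), there are at most $1/r$ such radii. Fix $\xi$, $\tau\in\mathcal T$ and $\varrho$, and let
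$$Z=\sup_{N(\delta)\le\varrho}|(P_n-P)\,\xi B_\tau(x^{\rm T}\delta)| .$$
Symmetrization and contraction give $\mathbb EZ\lesssim\varrho/A$. Since $\|\delta\|_\Sigma\le\varrho/r\lesssim e^{50R\Lambda}r/\underline g$, condition (3.2) bounds the second moments by
$$\sigma^2=\overline fm_3(\varrho/r)^3\lesssim(\varrho/r)^2/\log(e/r).$$
Take $u=t+\log(8/r^2)$. Then $u\le4t\log(e/r)$ and $u\le4(t+\log n)$. The variance and envelope terms in Talagrand's inequality are therefore both $\lesssim\varrho/A$. A union bound over at most $4/r^2$ choices shows that $Z\lesssim\varrho/A$ for all of them, with probability at least $1-e^{-t}/2$.

*Step 3: all quantile levels.* For large $A$, Steps 1 and 2 give
$$|(P_n-P)\,\xi\varphi_{\tau'}(\delta)|\le\{N(\delta)+\varrho_0\}/32\qquad\text{for }\tau'\in\mathcal T,\ N(\delta)\le\bar N+3\varrho_0 .$$
Given $\tau$, choose $\tau'\in\mathcal T$ within distance $r$, and put $d=\beta^*(\tau)-\beta^*(\tau')$. Then $N(d)\le3\varrho_0$ by Lemma A.2(2), and $\varphi_\tau(\delta)=\varphi_{\tau'}(\delta+d)-\varphi_{\tau'}(d)$. The deviation is thus at most $\{N(\delta)+8\varrho_0\}/32$. ∎

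### A.2. Proof of Theorem 3.1

Work on the event of Lemma A.3, and write $\varphi_k=\varphi_{\tau_k}$. We show by induction that
$$\delta_k:=\hat\beta_k-\beta_k^*\in\mathcal B_k:=\{\delta:\|\delta\|_\Sigma\le\rho_k,\ \Omega(\delta)\le\underline g\rho_k^2\}.$$
Since $r\le\underline g\rho_k$, we have $N\le2\underline g\rho_k^2$ on $\mathcal B_k$, and also $\varrho_0\le r\rho_k\le\underline g\rho_k^2$.

Suppose that the claim holds for all $j<k$, and let $\delta\in\mathcal B_k$. Then
$$\hat L_k(\beta_k^*+\delta)-\hat L_k(\beta_k^*)=P_n\Delta\varphi_k(\delta)-(\tau_0+T_k)P_nx^{\rm T}\delta+\sum_{j<k}w_jI_j,$$
where $I_j=P_n\,\phi_h'(x^{\rm T}\delta_j-\varepsilon_{\tau_j})\,x^{\rm T}\delta$.

*The current level.* Since $h\kappa_1\le1/8$, Markov's inequality shows that $G_h$ has density at least $\underline g/2$ within distance $1/4$ of $q_k$. Hence, for every real $a$,
$$\int_0^a\{G_h(q_k+v)-G_h(q_k)\}\,dv\ge\frac{\underline g}2\int_0^{|a|}(v\wedge\tfrac14)\,dv\ge\frac{\underline g}4(a^2-4|a|^3).$$
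By (3.2), $m_3\rho_k\le1/8$. Together with Lemma A.3, this gives
$$P_n\Delta\varphi_k(\delta)\ge P\{G_h(q_k)x^{\rm T}\delta\}+\frac{\underline g}8\|\delta\|_\Sigma^2-\frac14\{N(\delta)+\varrho_0\}. \tag{A.1}$$

*The earlier levels.* Fix $j<k$, and put $\eta=\rho_j/\rho_k\le1$. Convexity of $\phi_h$ yields
$$I_j\ge\eta^{-1}P_n\{\varphi_j(\delta_j)-\varphi_j(\delta_j-\eta\delta)\}.$$
Both arguments have $N$-norm at most $\bar N$. By Lemma A.3, replacing $P_n$ with $P$ on the right costs at most
$$\frac14N(\delta)+\frac{N(\delta_j)+\varrho_0}{2\eta}\le\frac14N(\delta)+\frac32\underline g\rho_j\rho_k .$$
The resulting population term is
$$P\int_0^1F_h(q_j+x^{\rm T}\delta_j-v\eta\,x^{\rm T}\delta)\,x^{\rm T}\delta\,dv\ \ge\ P\{F_h(q_j)x^{\rm T}\delta\}-\overline f\Big(\rho_j\rho_k+\frac{\eta\rho_k^2}2\Big).$$
Since $\underline g\le\overline f$, we conclude that
$$I_j\ge P\{F_h(q_j)x^{\rm T}\delta\}-\frac14N(\delta)-3\overline f\rho_j\rho_k. \tag{A.2}$$

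*The recursion.* After replacing $P_nx^{\rm T}\delta$ by its mean, the linear population terms add up to $P(\mu_kx^{\rm T}\delta)$, where
$$\mu_k=G_h(q_k)-\tau_0-\sum_{j<k}w_j\{1-F_h(q_j)\}.$$
Lemma A.1 gives $|\mu_k|\le\bar w+(1+T_k)b_h\le2(1+T_k)r$. The multiples of $N(\delta)$ lost in these steps total at most $(1+T_k)N(\delta)/2$.

Let $\Gamma_k(\delta)$ be the objective in (2.1) at $\beta_k^*+\delta$, minus its value at $\beta_k^*$. Combining (A.1), (A.2) and Lemma A.2(1), we obtain
$$\Gamma_k(\delta)\ge\frac{\underline g}8\|\delta\|_\Sigma^2+\frac12\Omega(\delta)-\rho_k\Big\{5(1+T_k)r+3\overline f\sum_{j<k}w_j\rho_j\Big\}.$$
On the boundary of $\mathcal B_k$, the first two terms sum to at least $\underline g\rho_k^2/8$. Also $\sum_{j<k}w_je^{25RT_j}\le(e^{25RT_k}-1)/(25R)$, so
$$\rho_k-24R\sum_{j<k}w_j\rho_j\ge\frac{41r}{\underline g}(1+RT_k)>\frac{40r}{\underline g}(1+T_k).$$
Thus $\Gamma_k>0$ on the boundary of the compact convex set $\mathcal B_k$. Since $\Gamma_k$ is convex and $\Gamma_k(0)=0$, minimizers exist and all lie in $\mathcal B_k$. This completes the induction. Between grid points, Lemma A.1 adds at most $\bar w/\underline g\le r/\underline g$ to the error. ∎

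### A.3. Proof of Corollary 3.2

Take $t=\log(ep)$. Then $t\le s\log(ep/s)$ and $t\le2\sqrt s\log(ep/s)$. For $C_0\ge4$, the second inequality gives $t/n\le\sqrt{\log(ep/s)/n}$. Both sets of weights therefore satisfy the lower bound in case (a), and $\sum_{j\le s}\omega_j^2\le2A^2s\log(ep/s)/n$. For large $C_0$, we have $r\le1$ and (3.2) holds. Theorem 3.1 now applies. The last assertion is checked in the same way. ∎

## Appendix B. Proof of Theorem 4.1

We build $L$ successive stages. In stage $l$, censoring transfers the error in coordinate $l-1$ to coordinate $l$ and at least doubles it.

### B.1. The model

Let $\mathbf e_0,\dots,\mathbf e_L$ be the standard basis of $\mathbb R^{L+1}$, and let
$$\mathcal A=\{\mathbf e_0,\dots,\mathbf e_L\}\cup\{\mathbf e_{l-1}\pm4\mathbf e_l:1\le l\le L\}.$$
Draw a group $a$ uniformly from $\mathcal A$, and independently a sign $\varsigma$. The vector $x$ consists of the intercept, indicators of $3L$ of the $3L+1$ groups, and a last block $\tilde x=\varsigma a/4$.

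The matrix $D=\sum_aaa^{\rm T}$ is diagonal, with entries $3,35,\dots,35,33$. By sign symmetry, $\tilde x$ is orthogonal to the other covariates. Each of the two blocks contributes at most $3L+1$ to $\zeta_p^2$, and $1/\underline\gamma\lesssim L^2$.

Split $[0,\Lambda]$ into $L$ equal intervals $\mathcal I_1,\dots,\mathcal I_L$. Let $\chi_l$ be the trapezoidal function that equals 1 on the middle third of $\mathcal I_l$ and vanishes outside $\mathcal I_l$. Let $c_l$ be the symmetric tent function supported on that middle third with integral 3, so that its height is $18L/\Lambda$. Define functions on $[0,\Lambda]$ by
$$(g_a,c_a)=\begin{cases}\big(\underline g(1+2000\chi_l),\ c_l\big),&a=\mathbf e_l,\ l\ge1,\\ \big(\underline g(1+105\chi_l),\ 0\big),&a=\mathbf e_{l-1}+4\mathbf e_l,\\ (\underline g,\ 0),&\text{otherwise},\end{cases}$$
and put
$$S_a(v)=(1-\tau_L)\exp\Big(-v-\int_0^vc_a\Big),\qquad Q_a(v)=\int_0^v\frac{S_a}{g_a}.$$

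Given $a$, let $z^\circ$ and $C^\circ$ be independent of each other and of $\varsigma$, with
$$\mathbb P\{z^\circ>Q_a(v)\,|\,a\}=(1-\tau_L)e^{-v},\qquad\mathbb P\{C^\circ>Q_a(v)\,|\,a\}=\exp\Big(-\int_0^vc_a\Big)$$
for $0\le v\le\Lambda$. Spread the lower tail of $z^\circ$ uniformly on $[-\tau_L/\underline g,0]$. Spread its upper tail uniformly on $[Q_a(\Lambda),Q_a(\Lambda)+S_a(\Lambda)/\underline g]$. Both intervals have length at least 1. Place the remaining mass of $C^\circ$ to the right of the support of $z^\circ$.

Finally, set $z=z^\circ+\tilde x^{\rm T}\tilde\beta$ and $C=C^\circ+\tilde x^{\rm T}\tilde\beta$. The linear quantile model holds, because the intercept and the indicators span all functions of $a$. Choose the entries of $\tilde\beta$ to be positive, distinct, and larger than all other coefficients in absolute value, uniformly in $\tau$.

At the quantile level with $\log\{(1-\tau_L)/(1-\tau)\}=v$, differentiation gives
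$$g(q_\tau|x)=g_a(v),\qquad f_y(q_\tau|x)=\{1+c_a(v)\}g_a(v).$$
On the two tail intervals, $g=f_y=\underline g$. Hence Condition 3.2 holds with $R\le2001(1+18L/\Lambda)$. Since $Q_a'\ge1/2001$, condition (3.1) holds with $l_1=O(L^2)$. This proves part (i).

### B.2. Amplification

Put
$$J(v)=\sum_a\frac{g_a(v)}{\underline g}aa^{\rm T},\qquad\Psi(v)=\Big[\sum_a\{1+c_a(v)\}\frac{g_a(v)}{\underline g}aa^{\rm T}\Big]J(v)^{-1}.$$
Consider the equation $\theta'=-\Psi\theta$ with $\theta(0)=\mathbf e_0$, and let $\vartheta(v)=e^v\theta(v)$. Outside the middle thirds, $\Psi$ is the identity, so $\vartheta$ is constant there.

On the middle third of $\mathcal I_l$, we have $\Psi=I+2001\,c_l\,\mathbf e_l\mathbf e_l^{\rm T}J^{-1}$. The matrix $J$ is constant on this interval, and it is diagonal apart from the block indexed by $\{l-1,l\}$. In that block,
$$J_{l-1,l-1}\le140,\qquad J_{l-1,l}=420,\qquad J_{ll}\le3715 .$$
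So only $\vartheta_l$ moves, and
$$\vartheta_l'=-2001\,c_l\,(J^{-1})_{ll}\Big(\vartheta_l-\frac{J_{l-1,l}}{J_{l-1,l-1}}\,\vartheta_{l-1}\Big).$$
Here $(J^{-1})_{ll}\ge1/3715$, and $\vartheta_l=0$ at the start of the stage. At its end, $\vartheta_l\ge3(1-e^{-3/2})\vartheta_{l-1}>2\vartheta_{l-1}$. Therefore
$$\theta_L(\Lambda)>e^{-\Lambda}2^L. \tag{B.1}$$

### B.3. Linearization

Fix the model and let $n\to\infty$. Apply Theorem 3.1 with any fixed $t$ and with $r$ a large multiple of $n^{-1/2}$, taking $s=p$ in case (a). It shows that $\delta_k=\hat\beta_k-\beta_k^*$ satisfies $\max_k\|\delta_k\|_2=O_{\mathbb P}(n^{-1/2})$.

By the choice of $\tilde\beta$, the penalty is linear in the last block near the true coefficients, with a fixed gradient. With probability tending to one, the first-order conditions for that block therefore read
$$P_n\tilde x\Big\{\Delta\bar K_h(x^{\rm T}\hat\beta_k-y)-\tau_0-\sum_{j<k}w_j\bar K_h(y-x^{\rm T}\hat\beta_j)\Big\}=d_{n,k}+O(1/n),$$
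where $d_{n,k}$ is nonrandom. The $O(1/n)$ term arises only for $h=0$, where each support point of $x$ contributes at most one zero residual.

The covariate $x$ takes finitely many values. For each value $x^\circ$, the process
$$u\mapsto\sqrt n\,(P_n-P)\,\xi\,\mathbf 1\{x=x^\circ,\ y\le u\},\qquad\xi\in\{\Delta,1\},$$
is bounded in probability and asymptotically uniformly equicontinuous, by Donsker's theorem [17]. Its smoothed version is an average of shifts against $K$. Thus, uniformly in $k$, the centered part of the first-order conditions equals $(P_n-P)\tilde xM_k(\beta^*)+o_{\mathbb P}(n^{-1/2})$.

For the population part, (3.1) gives, uniformly as $v,h\to0$,
$$G_h(q_k+v)=G_h(q_k)+g(q_k|x)\,v+o(|v|),$$
and similarly for $F_h$. Define $\hat\theta_k=P\{g(q_k|x)\,\tilde xx^{\rm T}\}\delta_k$. By sign symmetry, only the last block of $\delta_k$ contributes, and $P\{f_y(q_k|x)\,\tilde xx^{\rm T}\}\delta_k=\Psi(T_k)\hat\theta_k$. Hence, uniformly in $k$,
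$$\hat\theta_k+\sum_{j<k}w_j\Psi(T_j)\hat\theta_j=-P_n\tilde xM_k(\beta^*)+d_{n,k}'+o_{\mathbb P}(n^{-1/2}), \tag{B.2}$$
where $d'_{n,k}$ is nonrandom.

The map from the right-hand sides of (B.2) to $\hat\theta_m$ is linear and nonrandom. By the discrete Gronwall inequality, it is bounded in the maximum norm, uniformly in $n$. Let $X_n$ be coordinate $L$ of the image of $(\tilde xM_k(\beta^*))_{k\le m}$ under this map. Then
$$\hat\theta_{m,L}=-P_nX_n+d_n''+o_{\mathbb P}(n^{-1/2}),$$
where $d_n''$ is nonrandom. The variables $X_n$ are uniformly bounded, and they have mean zero by sign symmetry.

The event $\{a=\mathbf e_0,\ z^\circ<0\}$ has probability $\tau_L/(3L+1)$. On it, $M_k(\beta^*)=1-\tau_L$ for every $k$. For constant input, the recursion in (B.2) is Euler's scheme for $\theta'=-\Psi\theta$, which converges as $\bar w\to0$. By (B.1), for large $n$,
$$\mathbb EX_n^2\ge\sigma^2:=\frac{\tau_L(1-\tau_U)^2\,4^L}{16(3L+1)}.$$
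Shifting a centered normal variable cannot decrease its two-sided tail probabilities. The Berry–Esseen theorem therefore gives
$$\liminf_n\mathbb P\{\sqrt n\,|\hat\theta_{m,L}|\ge\sigma/2\}\ge\mathbb P\{|N(0,1)|\ge1/2\}>0.6 .$$
Finally, $g_a(\Lambda)=\underline g$ for all $a$, so the Cauchy–Schwarz inequality gives
$$|\hat\theta_{m,L}|=\underline g\,|P(\tilde x_L\,x^{\rm T}\delta_m)|\le\underline g\sqrt{\frac{33}{16(3L+1)}}\ \|\delta_m\|_\Sigma .$$
Since $2\sqrt{33}<12$, part (ii) follows. ∎

## Appendix C. Proof of Theorem 4.2

The following lemma takes the place of Gronwall's inequality. It tests the equations against the sign of the current error, going back only to the last level at which that sign was appreciably different.

**Lemma C.1** (Stability). *Let $U_k$, $V_k$ and $\psi_k$, for $0\le k\le m$, be bounded random variables. Suppose that $\psi_k\in\{-1,1\}$, $\psi_kU_k=|U_k|$, $U_kV_k\ge0$ and $|V_k|\le\bar R|U_k|$, and that $\bar w\bar R\le1$. Put $Y_k=U_k+\sum_{j<k}w_jV_j$. If $|\mathbb E\psi_kY_j|\le\epsilon$ for all $j$ and $k$, then*
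$$\mathbb E|U_k|\le\epsilon(1+2\bar RT_k)\qquad\text{for all }k .$$

*Proof.* We use induction on $k$. Fix $k$, and let $d_j=\mathbb E\max(-\psi_kU_j,0)$. Then
$$\mathbb E\psi_kU_j=\mathbb E|U_j|-2d_j,\qquad\mathbb E\psi_kV_j\ge-\bar Rd_j .$$
If $d_j\le2\epsilon$ for all $j<k$, then $\epsilon\ge\mathbb E\psi_kY_k\ge\mathbb E|U_k|-2\epsilon\bar RT_k$, as required.

Otherwise, let $j<k$ be the largest index with $d_j>2\epsilon$. Then
$$2\epsilon\ge\mathbb E\psi_k(Y_k-Y_j)\ge\mathbb E|U_k|-\mathbb E|U_j|+(2-w_j\bar R)d_j-2\epsilon\bar R(T_k-T_j).$$
Since $(2-w_j\bar R)d_j\ge2\epsilon$, we obtain $\mathbb E|U_k|\le\mathbb E|U_j|+2\epsilon\bar R(T_k-T_j)$. The induction hypothesis completes the proof. ∎

*Step 1: uniform deviations.* Consider the sets $\{x^{\rm T}u\ge0\}$, $\{\Delta=1,\ y\le x^{\rm T}b\}$ and $\{y\ge x^{\rm T}b\}$, together with their pairwise intersections, where $\|u\|_0\le2s$ and $\|b\|_0\le s$. For fixed supports, they form a class of VC dimension $O(s)$. There are $\exp\{O(s\log(ep/s))\}$ choices of supports. By Sauer's lemma, the whole class has VC dimension $O(s\log(ep/s))$.

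For a class of sets of VC dimension $d$, the expected supremum of $|P_n-P|$ is $\lesssim\sqrt{d/n}$ [17, Sections 2.6 and 2.14]. By Talagrand's inequality, and the trivial bound when $r>1$, the supremum over our class is $\lesssim r$ with probability at least $1-e^{-t}$.

Each function $\operatorname{sgn}(x^{\rm T}u)M_k(b)$ is a linear combination of indicators of these sets and a constant, with total absolute weight $\lesssim1+\Lambda$. On the same event, therefore,
$$Z:=\sup_{b,k,u}|(P_n-P)\operatorname{sgn}(x^{\rm T}u)M_k(b)|\lesssim(1+\Lambda)r .$$
The true sequence is feasible in (2.2), and $|\mathbb E\{M_k(\beta^*)|x\}|\le\bar w$ by Lemma A.1. Hence $\hat D(\check\beta)\le\hat D(\beta^*)\le Z+\bar w$. For all $j$ and all $2s$-sparse $u$, it follows that
$$\big|P\operatorname{sgn}(x^{\rm T}u)\{M_j(\check\beta)-M_j(\beta^*)\}\big|\le\epsilon:=2Z+2\bar w. \tag{C.1}$$

*Step 2: stability.* Hold the sample fixed, and let $x$ be a fresh covariate. Put $a_k=x^{\rm T}(\check\beta_k-\beta_k^*)$ and
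$$U_k=G(q_k+a_k)-G(q_k),\qquad V_k=F(q_k+a_k)-F(q_k),\qquad\psi_k=\operatorname{sgn}(a_k).$$
Both $U_k$ and $V_k$ have the sign of $a_k$. Condition 3.2 gives
$$|U_k|\ge\underline g\,(|a_k|\wedge\tfrac12),\qquad|V_k|\le(\overline f|a_k|)\wedge1\le\bar R|U_k| .$$
Moreover, $\mathbb E\{M_j(\check\beta)-M_j(\beta^*)|x\}=U_j+\sum_{i<j}w_iV_i$, and $\check\beta_k-\beta_k^*$ is $2s$-sparse. So (C.1) verifies the hypothesis of Lemma C.1, and
$$\underline g\,P(|a_k|\wedge\tfrac12)\le\epsilon(1+2\bar R\Lambda).$$
Lemma A.1 extends the bound between grid points at an additional cost of $\bar w/\underline g$ in the error. This proves the first assertion.

*Step 3: the $\Sigma$-norm.* Let $X=x^{\rm T}\delta$ and $\rho=\|\delta\|_\Sigma>0$. For $v\ge0$, we have $v\wedge1\ge4v^2(1-v)$. Applying this to $v=|X|/\lambda$ with $\lambda=2m_3\rho$ gives
$$P(|X|\wedge\lambda)\ge4\Big(\frac{\rho^2}\lambda-\frac{m_3\rho^3}{\lambda^2}\Big)=\frac\rho{m_3}.$$
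If $\rho\le1/(4m_3)$, then $\lambda\le1/2$. If $\rho$ is larger, first scale $\delta$ down to norm $1/(4m_3)$. In either case,
$$P(|X|\wedge\tfrac12)\ge\min\Big\{\frac\rho{m_3},\ \frac1{4m_3^2}\Big\}.$$
When $4m_3^2\epsilon_n<1$, the first assertion thus forces $\rho\le m_3\epsilon_n$ for $\delta=\check\beta(\tau)-\beta^*(\tau)$ and every $\tau$. ∎
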